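\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{question}[defn]{Question}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}

\title[The Rasmussen bound for two-bridge knots]{The Rasmussen bound for the four-genus of two-bridge knots becomes sharp near $c/\log c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rasmussen invariant $s$ and the smooth $4$-genus $g_4$ of a knot satisfy $|s|\le 2g_4$, with equality for positive and almost positive knots.
We determine how much positivity a typical two-bridge knot needs for equality.
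Among the two-bridge knots with crossing number $c$ and Rasmussen invariant $s$, almost all satisfy $|s|=2g_4$ if $|s|\ge c/(\log c)^{1-\varepsilon}$, and almost none do if $|s|\le c/(\log c)^{1+\varepsilon}$.
The first statement computes the $4$-genus exactly for knots which are far from positive.
The second follows from a structure theorem: equality with small $s$ forces two long pieces of the continued fraction to be mirror images.
\end{abstract}

\maketitle

\section{Introduction}
For a knot $K$, let $s(K)$, $g_4(K)$ and $g_3(K)$ be its Rasmussen invariant, smooth $4$-genus and $3$-genus.
Rasmussen \cite{rasmussen} showed that $|s(K)|\le 2g_4(K)\le 2g_3(K)$, and that both inequalities are equalities for positive knots.
Shumakovitch \cite{shumakovitch} obtained the same equalities for strongly quasipositive knots, and Tagami \cite{tagami} for almost positive knots.
Later, Feller, Lewark and Lobb \cite{FLL} proved that almost positive links are strongly quasipositive, and Iida and Suzuki \cite{IS} characterized strong quasipositivity by sharpness of the Bennequin inequality.

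These results give the two equalities together, which is rare: a homogeneous knot with $s=2g_3$ is positive \cite{abe}.
To compute the $4$-genus we need only $|s|=2g_4$, and much less is known about this equality.
Consider two-bridge knots, for which $s$ is minus the signature.
Lisca \cite{lisca} settled the case $s=0$, and the case $|s|=2g_3$ is immediate.
In between, Donaldson's theorem has been applied to particular knots and families \cite{FM,LM}.
On the statistical side, Baader, Kjuchukova, Lewark, Misev and Ray \cite{BKLMR} proved that the average of $g_4/g_3$ tends to zero.
Cohen, Lowrance, Madras and Raanes \cite{CLMR} showed that, for crossing number $c$, the average of $|s|$ is asymptotic to $\sqrt{2c/\pi}$ and the average of $g_4$ is $O(c/\log c)$.

Let $\cK(c,s)$ be the set of two-bridge knots with crossing number $c$ and Rasmussen invariant $s$.
Below, $s$ is any function of $c$ for which this set is not empty, and ``almost all'' means a proportion tending to $1$ as $c\to\infty$.
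Our main result locates the value of $s$ at which Rasmussen's bound becomes sharp.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item If $|s|\ge 400\,c\log\log c/\log c$, then almost all $K\in\cK(c,s)$ satisfy $2g_4(K)=|s|$.
\item If $|s|=o\bigl(c/(\log c\,(\log\log c)^2)\bigr)$, then almost all $K\in\cK(c,s)$ satisfy $2g_4(K)>|s|$.
\end{enumerate}
\end{thm}

Part (2) comes from a statement about individual knots (Theorem~\ref{main2}).
It says that if $s=2g_4$ is small, then the even continued fraction of the knot contains a long piece together with its mirror image.

Theorem~\ref{main} has the following two consequences.

\begin{cor}\label{cor1}
Suppose that $|s|/c\to\kappa>0$.
Then, for almost all $K\in\cK(c,s)$, the smooth and the topological $4$-genus are both equal to $|s|/2$, and
\[
g_3(K)-g_4(K)=\Bigl(\frac{(1-\kappa)^2}{4}+o(1)\Bigr)c .
\]
\end{cor}

\begin{cor}\label{cor2}
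Almost all two-bridge knots with crossing number $c$ satisfy $2g_4>|s|$.
\end{cor}

Thus an arbitrarily small positive density of signature is enough to determine the $4$-genus exactly, although for $\kappa<1$ neither these knots nor their mirror images are strongly quasipositive.

The proof of (1) starts from the idea of \cite{BKLMR}, also used in \cite{CLMR}, of cutting a knot into short summands which cancel in mirror pairs.
There each cut loses some genus.
Here nothing may be lost, so we must cut only at positive entries of the continued fraction, and we must absorb every unpaired summand.
The proof of (2) starts from Donaldson's theorem as in \cite{lisca,FM,LM}, with the Wu class normalized as in Greene and Jabuka \cite{GJ}.
The reductions in Lemma~\ref{lem:bad} are in the spirit of Lisca's contractions.
The main new point is the control of lattice embeddings whose corank is nearly linear in the rank.

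Our two bounds differ by a power of $\log\log c$, and (2) gives no growth for $2g_4-|s|$.
We therefore leave the following open.

\begin{question}
Is the threshold exactly of order $c/\log c$?
Is this also the order of the average $4$-genus of two-bridge knots with crossing number $c$?
\end{question}

The paper has three further sections.
Section~\ref{sec:links} recalls two-bridge links and gives our construction of surfaces and our obstruction.
Section~\ref{sec:labels} proves Theorem~\ref{main2}.
Section~\ref{sec:proof} proves Theorem~\ref{main} and Corollaries~\ref{cor1} and \ref{cor2}.

\section{Two-bridge links}\label{sec:links}
A {\it word} is a finite sequence $w=(a_1,\dots,a_m)$ of nonzero integers.
A {\it subword} consists of consecutive entries, and a {\it run} is a maximal subword of constant sign.
We write $1^j$ for the word of $j$ ones, and put
\[
s(w)=\sum_i\sgn a_i,\qquad \|w\|=\sum_i|a_i|,\qquad w^*=(-a_m,\dots,-a_1).
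\]

Take four horizontal strands, with strands $1,3$ oriented to the right and strands $2,4$ to the left.
For $i=1,\dots,m$, insert $2|a_i|$ crossings of sign $\sgn a_i$, between strands $2,3$ if $i$ is odd and between strands $1,2$ if $i$ is even.
On the left, join $1$ to $2$ and $3$ to $4$.
On the right, do the same if $m$ is odd, and join $2$ to $3$ and $1$ to $4$ if $m$ is even.
The result is an oriented link $L(w)$.
We distinguish the component containing strand $4$, and take all connected sums along distinguished components.
Exchanging strands $1$ and $3$ throughout the construction does not change $L(w)$.
The link $L(w^*)$ is the mirror image of $L(w)$ with its orientation reversed, and the empty word gives the unknot.

For even $m$ the link $L(w)$ is a knot, which we denote by $K(w)$.
We use the following standard facts; see \cite[Chapter~12]{BZ}, and \cite{suzuki} for the crossing number.
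Every two-bridge knot is $K(w)$ for a word of even length, unique up to reversal.
It bounds a linear plumbing of $m$ annuli, whose symmetrized Seifert matrix is tridiagonal with diagonal entries $-2a_i$ and neighboring entries $\pm1$.
Its genus is $m/2$, its signature is $-s(w)$, and its crossing number is
\begin{equation}\label{eq:c}
c(w)=\sum_i(2|a_i|-1)+\#\{\text{runs of }w\}.
\end{equation}
Since $K(w)$ is alternating, $s(K(w))=s(w)$ by \cite{rasmussen}.

We first construct surfaces.
For a formal sum $A$ of words, let $s(A)$ be the sum of their values of $s$, and let $L(A)$ be the connected sum of their links.
Empty words may be added or omitted.
Call $A$ {\it sharp} if $L(A)$ bounds a smooth oriented surface in $B^4$ which has no closed component and has Euler characteristic $1-s(A)$.
If a word $w$ of even length is sharp, then $2g_4(K(w))=s(w)$.
Let $\succeq$ be the reflexive and transitive relation, compatible with sums, which is generated by
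\begin{align}
(u,a,v)&\succeq u+v &&(a>0),\label{move1}\\
u+v&\succeq (u,a,v) &&(a<0),\label{move2}\\
(u,a)+(a',v)&\succeq (u,a+a',v) &&(a,a'>0).\label{move3}
\end{align}

Given a word $u$, take its negative runs, replace each entry $-b$ by $b$ ones, and cut between any two ones that come from the same entry.
The lengths of the resulting pieces are the {\it demands} of $u$.
Their sum is the sum of the absolute values of the negative entries.
A demand $j\ge3$ comes from $j-2$ consecutive entries of $u$ equal to $-1$.

\begin{lem}\label{lem:sharp}
\leavevmode
\begin{enumerate}
\item If $A\succeq B$ and $B$ is sharp, then $A$ is sharp. A sum of sharp sums is sharp.
\item For every word $u$, the sum $u+u^*$ is sharp.
\item If $j_1,\dots,j_n$ are the demands of $u$, then $u+1^{j_1}+\dots+1^{j_n}$ is sharp.
\end{enumerate}
\end{lem}

\begin{proof}
The two strands in the twist region of an entry $a$ are antiparallel.
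An oriented saddle between them removes the twists and changes $L(u,a,v)$ into $L(u)\#L(v)$, where the sum is along strand $4$.
This also works for $a=0$, and $L(u,a,0,a',v)=L(u,a+a',v)$.
So each of (\ref{move1})--(\ref{move3}) is one saddle, and each lowers $s$ by one.
This gives the first claim of (1).
The second follows by taking boundary connected sums.

The link $L(u)\#L(u^*)$ bounds the product of a tangle with an interval.
This surface is a disk, or a disk and an annulus, so (2) holds.

By (\ref{move3}), $\sum_i1^{j_i}$ dominates the sum of the positive runs of $u^*$.
By (\ref{move2}), that sum dominates $u^*$.
Now (3) follows from (1) and (2).
\end{proof}

We turn to the obstruction.
Attach a variable $z_k$ to each position $k$ with $a_k<0$.
A {\it labeling} of $w$ is a sequence of integral linear forms $\ell_1,\dots,\ell_m$ in these variables such that $\ell_k=\pm z_k$ whenever $a_k<0$, and
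\begin{equation}\label{eq:label}
\sum_{i=0}^m\delta_i^2+\sum_{i=1}^m(2a_i-2)\ell_i^2=0 .
\end{equation}
Here $\ell_0=\ell_{m+1}=0$ and $\delta_i=\ell_{i+1}-\ell_i$.
We call the $\delta_i$ the {\it steps}.
A position is {\it heavy} if $a_i\ge2$.
The {\it nodes} are the negative positions, the heavy positions, and the two {\it ends} $0$ and $m+1$.
A {\it box} is the stretch between two consecutive nodes, which are its {\it flanks}.
Thus a box with $n$ steps has $n-1$ inner entries, all equal to $1$.

\begin{prop}\label{key}
If $w$ has even length and $2g_4(K(w))=s(w)$, then $w$ has a labeling.
\end{prop}

\begin{proof}
Put $s=s(w)$, and let $Y$ be the double branched cover of $K(w)$.
Let $W$ be the double cover of $B^4$ branched along a surface of genus $s/2$ bounded by $K(w)$.
It is spin, it has $b_2=s$, and its signature is $-s$ \cite{KT}.
So it is negative definite.

The manifold $Y$ also bounds the linear plumbing with weights $-2a_i$, for which $b_2^-$ is the number of positive entries.
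We change this plumbing without changing $Y$ \cite{neumann}.
First make a $(+1)$-blow-up on every edge and at both ends.
The weights $-2a_i$ become $2-2a_i$.
Next remove each vertex coming from an entry $1$ by the move $(x,0,y)\to(x+y)$.
Finally replace each heavy vertex by the move
\[
(x,\,2-2a,\,y)\to(x+1,\,2,\dots,2,\,y+1),
\]
with $2a-3$ twos.
Each of the last two moves lowers $b_2^-$ by one, so the new plumbing $X$ is positive definite.
Its chain has the following vertices:
\begin{itemize}
\item for each box, one vertex whose weight is the number of its steps plus the number of its heavy flanks;
\item for each entry $a_k=-b_k<0$, a vertex $v_k$ of weight $2b_k+2$;
\item for each heavy entry $a$, a chain of $2a-3$ vertices of weight $2$.
\end{itemize}
We orient the vertices so that neighbors have product $-1$.
By Donaldson's theorem \cite{donaldson}, the lattice of $X\cup_Y-W$ is $\mathbf Z^N$, where
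\[
N=b_2(X)+s=m+1+\sum_{f\text{ heavy}}(2a_f-2).
\]

Call the first, third, fifth, \dots\ vertices of the chain {\it Wu vertices}, and let $\omega$ be their sum.
They include all the box vertices.
Every other vertex has even weight and two Wu neighbors, so $\omega$ is characteristic in $H_2(X)$.
The lattice of $W$ is even and orthogonal to $H_2(X)$.
The sum of the two lattices has odd index in $\mathbf Z^N$, because $|H_1(Y)|$ is odd.
Hence $\omega$ is characteristic in $\mathbf Z^N$.
Adding the weights gives $\omega^2=N$, so we may assume that $\omega=(1,\dots,1)$.
A Wu vertex $v$ satisfies $v\cdot\omega=v^2$, so its coordinates are $0$ or $1$.
The supports of the Wu vertices therefore partition the standard basis.

A vertex of weight $2$ with two Wu neighbors must be $-e-e'$, with one basis vector from each neighbor.
Two such vertices are orthogonal, so their supports are disjoint.
Hence the chain of a heavy entry $a$ has the form
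\[
-e_1-e_2,\quad e_2+e_3,\quad\dots,\quad -e_{2a-3}-e_{2a-2},
\]
where $e_1$ and $e_{2a-2}$ belong to the two adjacent box vertices.
A box with $n$ steps has exactly $n$ basis vectors which are not used by these chains.

For a basis vector $e$, put $\varphi_e=\sum_k(v_k\cdot e)z_k$.
The $v_k$ are mutually orthogonal, so
\begin{equation}\label{eq:phi}
\sum_e\varphi_e^2=\sum_k(2b_k+2)z_k^2 .
\end{equation}
They are also orthogonal to the chains of twos.
So the $2a-2$ forms belonging to a heavy entry agree up to sign, and we take one of them as its label.
Label each negative position $k$ by $z_k$.
The sum of the $\varphi_e$ over the support of a box vertex is minus the sum of the variables of its negative flanks.
Thus the $n$ unused forms of a box from $i$ to $j$ have sum $\pm\ell_i\pm\ell_j$.
Going from left to right, we change the common sign of these $n$ forms and the sign of $\ell_j$ so that the sum becomes $\ell_j-\ell_i$.
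We take these forms, in any order, as the steps of the box.
Then (\ref{eq:phi}) becomes (\ref{eq:label}).
\end{proof}

\section{Labelings of small excess}\label{sec:labels}
The aim of this section is the following structure theorem.

\begin{thm}\label{main2}
There is an absolute constant $C_0$ with the following property.
Let $w=(a_1,\dots,a_m)$ have even length and satisfy $2g_4(K(w))=s(w)$.
Let $t>s(w)$ be an integer and let $\Lambda\ge1$.
Assume the following.
\begin{enumerate}
\item For every integer $n\ge t$, the absolute values of any $n$ or fewer entries have sum at most $\Lambda n$, and any $n$ or fewer disjoint subwords of the form $1^j$ have total length at most $\Lambda n$.
\item $a_1+\dots+a_m\ge-\Lambda t$.
\end{enumerate}
Then $w$ has disjoint subwords $u$ and $v$ of length $\lfloor m/(C_0\Lambda^2t)\rfloor$ such that $v=-u$ or $v=u^*$.
\end{thm}

Fix a labeling of $w$, which exists by Proposition~\ref{key}.
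Put $s=s(w)$ and $D=\Lambda t$.
All implied constants in this section are absolute.

The {\it family} of a box from $i$ to $j$ is $(\ell_i,\delta_i,\dots,\delta_{j-1},-\ell_j)$.
Its sum is zero.
The box is {\it bad} if some non-empty proper subfamily has sum zero, and {\it good} otherwise.
The two boxes at the ends are bad.
We may permute the steps within a box and relabel its inner entries accordingly.
This preserves (\ref{eq:label}) and does not change which boxes are bad.

The first two lemmas use a slightly more general object.
A {\it system} is a finite collection of labeled sequences with two kinds of entries.
A {\it variable entry} is an integer labeled by plus or minus its own variable.
An {\it ordinary entry} is a positive integer labeled by an integral linear form in these variables.
We require that the left-hand sides of (\ref{eq:label}) have total zero.
The nodes of a system are its variable entries, its ordinary entries greater than $1$, and the ends of its sequences.
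Its {\it excess} is the number of ordinary entries minus the number of variable entries.
Our labeled word is a system of excess $s$.

\begin{lem}\label{lem:rank}
If all variable entries of a system are negative, then the labels of the ordinary entries span the space of linear forms over $\mathbf Q$.
In particular, the excess is not negative.
\end{lem}

\begin{proof}
Otherwise these labels all vanish at some rational point $z\ne0$.
At this point $\sum\delta_i^2<4\sum z_k^2$, because $(x-y)^2\le2x^2+2y^2$, with strict inequality at the step leading to the first nonzero label.
The remaining terms of (\ref{eq:label}) have sum at most $-4\sum z_k^2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:bad}
The word $w$ has at most $6s+5$ bad boxes.
\end{lem}

\begin{proof}
Call a box {\it inner} if neither flank is an end.
We simplify the system in rounds until no inner bad box is left.
Before and after each round, all variable entries are negative.
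In each round we choose an inner bad box, from $i$ to $j$, and a non-empty proper subfamily with sum zero.
After passing to the complement if necessary, the subfamily does not contain the member $-\ell_j$.

Suppose that it contains $\ell_i$.
After permuting the steps, some entry in the box or on a flank has label zero.
This entry is ordinary.
Delete it, cutting its sequence in two.
The excess drops by one, and at most two inner bad boxes are lost.

Suppose instead that the subfamily consists of $n$ steps.
Remove them, and use them as the steps of a new sequence $1^{n-1}$.
If the box has other steps, it becomes shorter by $n$ entries.
If it has none, then $\ell_i=\ell_j$, and we merge the flanks into one entry $a_i+a_j-1$ with this label.
The merged entry is a variable entry if one of the flanks was; they cannot both have been.
In each case we obtain a system, the excess drops by one, and at most one inner bad box is lost.

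The round ends here unless we have produced a variable entry $a_v\ge0$.
In that case, consider the coefficient of $z_v^2$ in (\ref{eq:label}).
The steps contribute at least $2$, and the entry itself contributes $2a_v-2$.
Hence $a_v=0$, and $z_v$ occurs in exactly two steps and in the label of no other node.
One of these steps lies in each box next to $v$.
Permute the steps so that both are next to $v$.
Then $z_v$ occurs in no label except $\ell_v$.
If $\alpha$ and $\beta$ are the neighbors of $v$, the terms of (\ref{eq:label}) containing $z_v$ now give
\[
\ell_\alpha=-\ell_\beta .
\]

If neither neighbor is an end, negate the labels to the right of $v$, and replace $\alpha,v,\beta$ by one entry $a_\alpha+a_\beta$ with label $\ell_\alpha$.
It is a variable entry if $\alpha$ or $\beta$ was; again they cannot both have been.
If exactly one neighbor is an end, the other has label zero, and we delete it together with $v$.
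Both operations preserve (\ref{eq:label}) and the excess.
If both neighbors are ends, we delete the sequence, and the excess rises by one.
We repeat this procedure as long as the new entry is a nonnegative variable entry.

A repetition which is not the last loses no bad box.
Indeed, $\ell_\alpha$ and $\ell_\beta$ are then plus or minus a variable other than $z_v$.
A box next to $v$ with a single step is therefore good.
In a longer box next to $v$, the only two members containing $z_v$ are replaced by their sum.
A subfamily with sum zero contains both of them or neither, so the box stays bad if it was bad.
The last repetition loses at most two inner bad boxes.

Thus each round loses at most three inner bad boxes.
It either lowers the excess by one, or leaves the excess unchanged and deletes a sequence containing a variable entry.
By Lemma~\ref{lem:rank} there are at most $s$ rounds of the first kind.
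Each of them increases the number of sequences containing a variable entry by at most one.
So there are at most $s+1$ rounds of the second kind.
Hence $w$ has at most $3(2s+1)$ inner bad boxes, and at most two others.
\end{proof}

We return to $w$, and refer to the variable $z_k$ by its position $k$.
Put $b_k=-a_k$.
Let $x^k_i$ be the coefficient of $z_k$ in $\ell_i$, and let $\delta^k_i$ be its coefficient in $\delta_i$.
The number $V(k)=\sum_i(\delta_i^k)^2$ is even and positive.
Comparing coefficients in (\ref{eq:label}) gives
\begin{align}
\tfrac12V(k)+\sum_{f\text{ heavy}}(a_f-1)(x^k_f)^2&=b_k+1,\label{eq:diag}\\
\sum_i\delta_i^k\delta_i^l+\sum_{f\text{ heavy}}(2a_f-2)x^k_fx^l_f&=0\qquad(k\ne l).\label{eq:off}
\end{align}
By Lemma~\ref{lem:rank}, the matrix $(x^k_f)$, with $f$ running over the positive positions, has a nonzero maximal minor.
A nonzero term of that minor gives an injection $\pi$ from the variables to the positive positions such that $x^k_{\pi(k)}\ne0$.
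It misses exactly $s$ positive positions.
Put
\[
e(k)=b_k-a_{\pi(k)},\qquad R(k)=\sum_{f\text{ heavy}}(a_f-1)(x^k_f)^2-(a_{\pi(k)}-1)\ge0 .
\]
By (\ref{eq:diag}) and the two hypotheses of Theorem~\ref{main2},
\begin{equation}\label{eq:e}
e(k)+2=\tfrac12V(k)+R(k),\qquad \sum_ke(k)\le2D .
\end{equation}

Call $k$ {\it regular} if $V(k)=4$ and $R(k)=0$.
Then $z_k$ occurs in exactly four steps, with coefficients $\pm1$, and in no heavy label except possibly that of $\pi(k)$.
Also $a_{\pi(k)}=b_k$.
Call $k$ {\it clean} if it is regular and, in case $\pi(k)$ is heavy, $\ell_{\pi(k)}=\pm z_k$.
For clean $k$, every node label containing $z_k$ is $\pm z_k$, and (\ref{eq:off}) becomes
\begin{equation}\label{eq:orth}
\sum_i\delta_i^k\delta_i^l=0\qquad(l\ne k).
\end{equation}

\begin{lem}\label{lem:clean}
All but $O(D)$ variables are clean.
The sum of $V(k)$ over the other variables is $O(D)$.
\end{lem}

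\begin{proof}
Call $k$ {\it short} if $V(k)=2$.
Then $x^k$ is plus or minus the indicator function of an interval $I_k$ whose only negative position is $k$.
By (\ref{eq:diag}), $I_k$ contains a heavy position.
Two such intervals cannot share a heavy position, since the first sum in (\ref{eq:off}) would vanish and the second would not.

Let $k$ be short, with $I_k=[i,j]$, and let $f\in I_k$ be heavy.
Suppose that $l\ne k$, that $x^l_f\ne0$, and that $x^l$ vanishes at the other heavy positions of $I_k$.
We claim that
\begin{equation}\label{eq:rise}
\sum_{h=i-1}^{j}|\delta_h^l|\ge3\qquad\text{and}\qquad V(l)\ge6 .
\end{equation}
Put $x=\pm x^l$, with the sign chosen so that $x_f>0$.
Equation (\ref{eq:off}) reads
\[
(x_{i-1}-x_i)+(x_{j+1}-x_j)=(2a_f-2)x_f\ge2 .
\]
Also $x_k=0$.
So, moving outward from $k$ in the two directions, $x$ rises by at least $1$ before reaching $f$, and by at least $2$ on leaving $I_k$.
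It must return to zero at both ends of the word.
This proves (\ref{eq:rise}).

By (\ref{eq:e}), $e(k)<0$ only when $e(k)=-1$, $k$ is short, and $R(k)=0$.
Then $\pi(k)$ is the only heavy position of $I_k$.
If $\ell_{\pi(k)}=\ell_k$, the box between $k$ and $\pi(k)$ is bad.
By Lemma~\ref{lem:bad}, this happens for at most $6s+5$ variables $k$.
Otherwise charge $k$ to a variable $l\ne k$ occurring in $\ell_{\pi(k)}$.

Suppose that $n\ge1$ variables are charged to $l$.
Then $R(l)\ge n$.
A step lies in the range of the sum in (\ref{eq:rise}) for at most two short variables, so $V(l)\ge\max(6,3n/2)$.
Therefore
\[
e(l)\ge n+\max(3,3n/4)-2\ge 5n/4 .
\]
Let $E$ be the sum of the positive values of $e$.
We have shown that at most $6s+5+4E/5$ variables have $e=-1$.
Together with (\ref{eq:e}), this gives $E=O(D)$.
So only $O(D)$ variables have $e\ne0$.

A variable $k$ with $e(k)=0$ which is not regular is short and has $R(k)=1$.
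Then $I_k$ contains a heavy position $f\ne\pi(k)$, and different $k$ give different $f$.
At most $s$ of these positions are missed by $\pi$.
Suppose that $f=\pi(l)$.
The variable $l$ is not short, since $f\in I_k$.
It is not regular, by (\ref{eq:rise}).
Hence $e(l)>0$.

It follows that only $O(D)$ variables are irregular.
By (\ref{eq:e}), the sum of $V+R$ over them is $O(D)$.
Finally, if $k$ is regular but not clean, then an irregular variable $l$ occurs in the heavy label $\ell_{\pi(k)}$.
This contributes at least $1$ to $R(l)$, so there are $O(D)$ such $k$.
\end{proof}

Call a step {\it dirty} if it lies in a bad box or contains a variable which is not clean.
By Lemmas~\ref{lem:bad} and \ref{lem:clean} and hypothesis (1), there are $O(D)$ dirty steps.
The vectors $(\delta^k_i)_i$ of the clean variables are mutually orthogonal and have square $4$.
By Bessel's inequality, a step contains at most four clean variables.

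Call a variable {\it safe} if it is clean, occurs in no dirty step, and occurs on no flank of a bad box.
All but $O(D)$ variables are safe.
Call two variables {\it adjacent} if they occur in a common step.
Every variable adjacent to a safe one is clean, and a clean variable is adjacent to at most twelve clean ones.
So all but $O(D)$ variables have only safe variables within distance two.

\begin{lem}\label{lem:leaf}
If all variables within distance two of $k$ are safe, then no step equals $\pm z_k$.
\end{lem}

\begin{proof}
We first observe that no non-empty set $Z$ of safe variables is closed under adjacency.
Take the rightmost node whose label contains a variable of $Z$.
The box to its right is good.
The members of its family which contain a variable of $Z$ would contain no other variables, so they would have sum zero.
They would then make up the whole family, including the right flank, which is impossible.

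Suppose that $n\ge1$ steps equal $\pm z_k$.
In a good box, all members equal to $\pm z_k$ have the same sign.
So they are no more numerous than the other members containing $z_k$.
We sum over the boxes in which $z_k$ occurs, all of which are good.
The position $k$ is a flank of two boxes, so $2+n\le4-n$.
Thus $n=1$.

Up to sign, the other three steps containing $z_k$ are $z_k+\tau_1$, $z_k+\tau_2$ and $z_k+\tau_3$, where $\tau_i\ne0$.
Their coefficients are $0$ or $\pm1$, and $\tau_1+\tau_2+\tau_3=0$ by (\ref{eq:orth}).
Hence
\[
\tau_1=A-B,\qquad \tau_2=B-C,\qquad \tau_3=C-A,
\]
where no variable occurs in two of the forms $A,B,C$, and at most one of these forms is zero.
Let $S$ be the set of variables occurring in them.
Each member of $S$ lies in two steps which do not contain $z_k$.
We call these its {\it further steps}.

Suppose that two variables $l,l'$ occur in $A$.
We may assume that both have coefficient $1$.
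By (\ref{eq:orth}), they have the same two further steps, and they have opposite coefficients in each.
Let $h$ occur in $B$ or $C$.
To the sums (\ref{eq:orth}) for $(l,h)$ and $(l',h)$, the steps containing $z_k$ contribute the same number $\pm1$, while the further steps contribute opposite numbers.
The two sums cannot both vanish.
So each of $A,B,C$ contains at most one variable, and $|S|$ is $2$ or $3$.

Any two members of $S$ share exactly one step containing $z_k$.
By (\ref{eq:orth}) and parity, they share exactly one further step.
Hence there are at least three further steps in all.
By (\ref{eq:orth}), the two further steps of a member of $S$ agree up to sign outside $S$.
So all further steps have the same part $\pm U$ outside $S$.

If two variables occur in $U$, the further steps contribute at least $3$ in absolute value to their sum (\ref{eq:orth}).
At most one other step contains them, so this is impossible.
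If $U=\pm z_h$, then $h$ lies in at most one other step.
That step contains no variable of $S\cup\{k\}$, and by (\ref{eq:orth}) it contains no variable other than $h$.
Thus $S\cup\{k,h\}$ is closed under adjacency.
If $U=0$, then $S\cup\{k\}$ is closed.
Both cases contradict our first observation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $|\delta_i|^2$ be the sum of the squares of the coefficients of $\delta_i$.
A zero step lies in a bad box.
So, by Lemma~\ref{lem:leaf}, only $O(D)$ steps have $|\delta_i|^2\le1$.
There are $(m-s)/2$ variables, so Lemma~\ref{lem:clean} gives
\[
\sum_{i=0}^m|\delta_i|^2=\sum_kV(k)\le2m+O(D).
\]
Hence all but $O(D)$ steps have $|\delta_i|^2=2$.

Call a box {\it standard} if none of its steps is dirty, all of them have $|\delta_i|^2=2$, and each flank is labeled by plus or minus a clean variable.
Only $O(D)$ boxes are not standard.
By hypothesis (1), they have $O(\Lambda D)$ steps in all.

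We can order the steps of a standard box so that every label in it is plus or minus a variable.
Indeed, suppose that we have reached such a label $\ell$, and that some steps remain.
The box is good, so $\ell$ is not the label of the right flank.
Hence some remaining step cancels $\ell$, and it leads to plus or minus another variable.
We order all standard boxes in this way.

Call a clean variable {\it perfect} if every box in whose family it occurs is standard.
All but $O(\Lambda D)$ variables are perfect.
If a perfect variable $z_k$ occurs in a label, then that label is $\pm z_k$, and each neighboring label is plus or minus a different variable.
Since $z_k$ lies in four steps, it labels exactly two positions.
One of them is $k$.
The other has entry $b_k$: it is $\pi(k)$ if $b_k\ge2$, and it is not a node if $b_k=1$.
Call these positions {\it perfect}, and let $\phi$ be the involution which exchanges them.
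Then $a_{\phi(i)}=-a_i$.
Moreover, (\ref{eq:orth}) implies:
\begin{equation}\label{eq:parity}
\begin{gathered}
\text{each variable labels an even number of the four neighbors}\\
\text{of $i$ and $\phi(i)$, counted with multiplicity.}
\end{gathered}
\end{equation}

All but $O(\Lambda D)=O(\Lambda^2t)$ positions are perfect.
Let $I$ be a longest interval of perfect positions, let $r$ be its length, and let $J$ consist of its first $\lfloor r/2\rfloor$ positions.
If $C_0$ is large enough, then $\lfloor r/2\rfloor\ge\lfloor m/(C_0\Lambda^2t)\rfloor$.

Suppose that $\phi(j+1)=j-1$ for some $j\in J$.
By (\ref{eq:parity}) and induction, $\phi(j+h)=j-h$ for all $h\ge1$ with $j+h\in I$.
This gives disjoint subwords $u$ and $u^*$ of length at least $\lfloor r/2\rfloor$.

Suppose that there is no such $j$, and let $i,i+1\in J$.
By (\ref{eq:parity}), the variable at $i+1$ appears a second time among the neighbors of $i$ and $\phi(i)$.
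Our assumption excludes $\phi(i+1)=i-1$ and $\phi(i)=i+2$.
So $\phi(i+1)$ is next to $\phi(i)$.
Hence $\phi$ restricts on $J$ to a translation or a reflection.
It is an involution which fixes no position and exchanges no two neighbors, so $\phi(J)$ is disjoint from $J$.
The subwords on $J$ and $\phi(J)$ are as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
By taking mirror images, we may assume that $s\ge0$.
Let $\cW$ be the set of words with $c(w)=c$ and $s(w)=s$.
They have even length because $s$ is even.
The map $\cW\to\cK(c,s)$ is onto and at most two-to-one, so it suffices to treat almost all words in $\cW$.
Throughout, $c$ is large, and
\[
d=\lfloor(c-s)/2\rfloor,\qquad q=d/c,\qquad p=1-q\ge\tfrac12 .
\]

We encode words by strings of signs.
For an entry $a$ of sign $\epsilon$, write $\epsilon$, or $\epsilon\epsilon$ if the entry begins a run, and then write $|a|-1$ copies of the pair $(-\epsilon,\epsilon)$.
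By (\ref{eq:c}), the resulting {\it code} of $w$ has length $c(w)$.
Its sum is $s(w)$ plus the number of positive runs minus the number of negative runs.
So the code of a word in $\cW$ has $d$ or $d+1$ minus signs.
The positive and negative entries correspond to the occurrences of $++$ and $--$.

A code is read by the following three {\it moves}, where $\epsilon$ is the sign of the last entry so far.
The string $(\epsilon)$ appends the entry $\epsilon$.
The string $(-\epsilon,\epsilon)$ adds $\epsilon$ to the last entry.
The string $(-\epsilon,-\epsilon)$ appends the entry $-\epsilon$.
After two equal signs, the reading is always at the end of a move.
So every string which begins and ends with two equal signs is a code.

Now take an infinite string of independent signs, each equal to $+$ with probability $p$.
Read it by these moves, starting after an auxiliary positive entry.
We call the result the {\it random word}.
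Its absolute values are independent of one another and of its signs, and each equals $n$ with probability
\[
\mu(n)=(1-pq)(pq)^{n-1}.
\]
Its signs form a Markov chain.
The probabilities that a positive sign and a negative sign are repeated are, respectively,
\[
\alpha_+=\frac{p}{1-pq},\qquad \alpha_-=\frac{q}{1-pq}.
\]
Note that $(1-\alpha_+)(1-\alpha_-)=pq\,\alpha_+\alpha_-$.

\begin{lem}\label{lem:transfer}
Assume that $d\ge2$.
Then $|\cW|\ge q^2\binom cd/100$.
For each $w\in\cW$, the probability that the string begins with the code of $w$, and the probability that the random word begins with $w$, are both at least $c^{-5}/|\cW|$.
\end{lem}

\begin{proof}
Consider the strings of length $c$ with $d$ minus signs which begin with $++$, and which end with $++$ if $c$ is odd and with $--$ if $c$ is even.
They are codes of words in $\cW$.
There are $\binom{c-4}{d}$ or $\binom{c-4}{d-2}$ of them, which gives the first claim.
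Both probabilities are at least $\frac34p^{c-d-1}q^{d+1}$.
Since $\binom cdp^{c-d}q^d\ge1/(c+1)$, the second claim follows.
\end{proof}

No word of $\cW$ is an initial part of another.
So an event of probability $O(c^{-6})$ for the random word or the string has probability $o(1)$ when we choose $w\in\cW$ uniformly and condition on beginning with $w$.
We call such events {\it negligible}.
For example, by Hoeffding's inequality, almost all $w\in\cW$ have
\begin{equation}\label{eq:count}
p^2c+O(c^{2/3})\text{ positive entries and }q^2c+O(c^{2/3})\text{ negative entries}.
\end{equation}
In particular, their length is at least $c/3$.

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Here $p\le0.6$.
Let $C$ be a large absolute constant.
We claim that almost all $w\in\cW$ have the following three properties.

(a) For $1\le n\le c$, the absolute values of any $n$ entries have sum at most $Cn\log(ec/n)$.
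The same bound holds for the total length of any $n$ disjoint subwords of the form $1^j$.
Indeed, an entry $a$ gives an alternating piece of the code of length $2|a|-1$, and a subword $1^j$ gives a constant piece of length $j$.
There are at most $(2ec/n)^{2n}$ choices of $n$ disjoint intervals.
If their total length is $T$, the probability that each is constant or alternating is at most $2^np^T$.
So the failure of (a) is negligible.

(b) We have $\sum a_i\ge-c^{2/3}$.
Let $\bar\mu$ be the mean of $\mu$.
By Bernstein's inequality, outside a negligible event,
\[
\Bigl|\sum_{i\le n}\bigl(|a_i|-\bar\mu\bigr)\sgn a_i\Bigr|\le c^{2/3}\qquad\text{for all }n\le c .
\]
Since $s\ge0$, this gives (b).

(c) There are no disjoint subwords $u,v$ of length $\lceil C\log c\rceil$ with $v=-u$ or $v=u^*$.
Indeed, the signs of the later subword are prescribed by the earlier one, and every transition probability of the signs is at most $0.8$.
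So the failure of (c) has probability at most $2c^2(0.8)^{C\log c}$, which is negligible.

Put $t=\max(s+1,\lceil c/(\log c)^2\rceil)$ and $\Lambda=3C\log\log c$.
By (a) and (b), the two numbered hypotheses of Theorem~\ref{main2} hold.
By (\ref{eq:count}) and the assumption on $s$, the ratio of $m/(\Lambda^2t)$ to $\log c$ tends to infinity.
If $2g_4(K(w))=s$, Theorem~\ref{main2} therefore contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
We show that almost all $w\in\cW$ are sharp.

Suppose first that $d\le\sqrt c/2$.
The demands of $w$ have sum at most $d+1$.
The code has at least $(c-d-1)/(d+2)$ consecutive plus signs, so $w=(u,1^n,v)$ with $n\ge2d+3$.
By (\ref{move1}), $w$ dominates $u+v+\sum1^{j}$, where $j$ runs over the demands of $u$ and $v$.
So $w$ is sharp by Lemma~\ref{lem:sharp}.

From now on $d>\sqrt c/2$.
Put
\[
\theta=1-\frac qp,\qquad \lambda=p\Bigl(1-\frac\theta4\Bigr),\qquad T=\Bigl\lfloor\frac{\log c}{5}\Bigr\rfloor .
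\]
We will use
\begin{equation}\label{eq:param}
\theta\ge\frac sc\ge\frac{400\log\log c}{\log c},\qquad \lambda\ge\frac38,\qquad q\le\lambda e^{-\theta/2}.
\end{equation}

\smallskip
\noindent{\it Step 1: removing the bias.}
Declare each positive entry of the random word to be a {\it cut point}, independently with probability $\theta$.
The auxiliary entry also counts as a cut point.
The words between consecutive cut points, possibly empty, are the {\it blocks}.
They are independent and identically distributed.
Since $(1-\theta)\alpha_+=\alpha_-$, a block equals a given word $u=(u_1,\dots,u_n)$ with probability
\[
\nu(u)=\theta\,\alpha_+\,\alpha_-^{\,n}\,(pq)^{r(u)}\prod_i\mu(|u_i|),
\]
where $r(u)$ is the number of negative runs of $u$.

If a block begins and ends with a positive entry, delete its last run with probability $1-pq$, independently of everything else.
Leave all other blocks unchanged.
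What remains of a block is its {\it core}.
The deleted entries and the cut points are {\it spare}.
All spare entries are positive.

We claim that the core equals $v$ and $v^*$ with the same probability.
If $v$ begins and ends with positive entries, then $r(v^*)=r(v)+1$, and both probabilities are $pq\,\nu(v)=\nu(v^*)$.
If $v$ begins with a negative entry and ends with a positive one, then so does $v^*$, and both probabilities are $\nu(v)$.
If $v$ begins with a positive entry and ends with a negative one, then so does $v^*$, and both probabilities are
\[
\nu(v)\Bigl(1+(1-pq)\sum_{i\ge1}\alpha_-^{\,i}\Bigr).
\]
This proves the claim.

Consider the cores of the blocks which end at a cut point of $w$.
Arrange as many of them as possible in pairs $v,v^*$.
The unpaired cores, and the part of $w$ after its last cut point, are {\it left over}.
Let $N_j$ be the number of demands of size at least $j$ in the left-over words.

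\smallskip
\noindent{\it Step 2: there are few demands.}
We show that, with probability tending to $1$,
\begin{equation}\label{eq:demand}
N_j\le\frac{c\lambda^j}{(\log c)^{15}}\qquad\text{for all }j\ge1,
\end{equation}
and that $N_j=0$ for $j>(\log c)^3$.

A block $B$ is produced by $\|B\|$ moves.
Whatever the past, the next move creates a cut point with probability at least $p^2\theta\ge\theta/4$.
Hence $\|B\|\ge n$ with probability at most $(1-\theta/4)^n$.
Outside a negligible event, each of the first $c$ blocks has $\|B\|\le(\log c)^3$.
This proves the second assertion.

Suppose that $\lambda^j\ge c^{-1/5}$.
There are $3^T\le c^{0.22}$ words $v$ with $\|v\|\le T$.
Apply Step~1 and Hoeffding's inequality.
Outside a negligible event, for every such $v$ and every $M\le c$, the numbers of copies of $v$ and of $v^*$ among the first $M$ cores differ by at most $\sqrt c\log c$.
So the unpaired cores with $\|v\|\le T$, together with the last part of $w$, have at most $c^{3/4}$ demands.

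Every other left-over word has the same demands as a block with $\|B\|>T$.
Consider the event that $\|B\|>T$, and that the $n$-th move of $B$ begins $h$ consecutive entries equal to $-1$.
It requires $h-1$ moves of probability $q$, and at least $\max(n,T-h)$ other moves which create no cut point.
Summing over $n$, the expected number of such occurrences is at most
\[
q^{h-1}\Bigl(T+\frac4\theta\Bigr)e^{-\theta\max(T-h,0)/4}
=O\bigl(\lambda^he^{-\theta T/4}\log c\bigr)
=O\Bigl(\frac{\lambda^h}{(\log c)^{19}}\Bigr),
\]
by (\ref{eq:param}).
Taking $h=j-2$ bounds the expected number of demands of size at least $j\ge3$ which such a block contributes.
For $j\le2$, we use instead that the expectation of $\|B\|$ on the event $\|B\|>T$ is $O((\log c)^{-19})$.
Now apply Hoeffding's inequality to the first $c$ blocks, ignoring any with $\|B\|>(\log c)^3$.
Outside a negligible event,
\[
N_j\le O\Bigl(\frac{c\lambda^j}{(\log c)^{19}}\Bigr)+c^{2/3}+c^{3/4}.
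\]
Since $c\lambda^j\ge c^{4/5}$, this gives (\ref{eq:demand}) for these $j$.

Suppose that $\lambda^j<c^{-1/5}$ and $j\le(\log c)^3$.
Then $j>(\log c)/5$.
For these $j$ we count directly in $\cW$.
The number $N_j$ is at most the number of occurrences of $j-2$ consecutive minus signs in the code.
By Lemma~\ref{lem:transfer} and (\ref{eq:param}), the mean of this number is at most
\[
\frac{c}{|\cW|}\left[\binom cd q^{j-2}+\binom c{d+1}\Bigl(\frac{d+1}{c}\Bigr)^{j-2}\right]
=O(cq^{j-5})
=O\Bigl(\frac{c\lambda^j}{(\log c)^{40}}\Bigr).
\]
Markov's inequality, summed over $j\le(\log c)^3$, completes the proof of (\ref{eq:demand}).

\smallskip
\noindent{\it Step 3: there are many spare ones.}
A {\it supply of size $j$} is an interval of $j+1$ spare entries which immediately follows a cut point, begins with $1^j$, and ends with a cut point.
We estimate the probability that a supply of size $j$ follows the $i$-th cut point.

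The next $j$ entries equal $1$ with probability $p^j$.
The entry after them is a cut point with probability $\alpha_+\theta\ge\theta/2$.
If $h$ of the $j$ ones are cut points, the other ones lie in at most $h+1$ blocks.
Each of these blocks is a single positive run or is empty, so it is entirely spare with probability at least $3/4$.
Averaging over $h$, the probability is at least
\[
\frac\theta2\cdot\frac34\cdot p^j\Bigl(1-\frac\theta4\Bigr)^j\ge\frac{\lambda^j}{\log c}.
\]
For $i$ divisible by $j+1$, these events are independent and the supplies are disjoint.

Whatever the past, the next entry is a cut point with probability at least $\theta/3$.
By (\ref{eq:count}) and Chernoff's inequality, outside a negligible event $w$ has at least $\theta c/10$ cut points.
For $j\le(\log c)^3$, this gives at least $c/(\log c)^4$ independent trials inside $w$.
If $N_j\ne0$, then $c\lambda^j\ge(\log c)^{15}$ by (\ref{eq:demand}).
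Apply Chernoff's inequality again.
Outside a negligible event, for every $j\le(\log c)^3$ with $c\lambda^j\ge(\log c)^{15}$, the word $w$ contains at least
\begin{equation}\label{eq:supply}
\frac{c\lambda^j}{2(\log c)^5}
\end{equation}
disjoint supplies of size $j$.

\smallskip
\noindent{\it Step 4: conclusion.}
We assign disjoint supplies to the demands of the left-over words, in decreasing order of size.
When we reach a demand of size $j$, fewer than $N_j$ supplies have been chosen.
Each of them meets at most $(\log c)^3+1$ of the supplies counted in (\ref{eq:supply}).
By (\ref{eq:demand}), a supply of size $j$ is still available.

Now use (\ref{move1}) to delete all spare entries except the initial $1^j$ of each chosen supply.
We obtain
\[
w\ \succeq\ \sum_{\text{pairs}}(v+v^*)\;+\sum_{u\text{ left over}}\Bigl(u+\sum_{j\text{ a demand of }u}1^j\Bigr).
\]
By Lemma~\ref{lem:sharp}, $w$ is sharp.
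\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We may assume that $s>0$.
Theorem~\ref{main}\,(1) gives $g_4=s/2$.
The signature also bounds the topological $4$-genus from below, so the two $4$-genera agree.
The difference $g_3-g_4=(m-s)/2$ is the number of negative entries.
Since $q\to(1-\kappa)/2$, the formula follows from (\ref{eq:count}).
If $d<2$, there are at most two negative entries, and the formula is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The strings used in the proof of Lemma~\ref{lem:transfer}, with any number of minus signs, give $2^{c-4}$ words of even length with crossing number $c$.
The sum of a code differs from $s$ by at most one, so only $o(2^c)$ words with crossing number $c$ have $|s|>c^{2/3}$.
Theorem~\ref{main}\,(2) holds for every function $s$ with $|s|\le c^{2/3}$, and hence uniformly in this range.
\end{proof}

\begin{rem}
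The proof of Proposition~\ref{key} needs the branched cover $W$ to be definite, which holds only when $2g_4=|s|$.
This is why our method gives no lower bound for $g_4-|s|/2$ beyond $1$.
\end{rem}

\end{document}
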